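# Boundedness theorems for the morphisms into an algebraic stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a numerical criterion for the boundedness of a set of morphisms from a proper stack with finite diagonal to a stack with quasi-affine diagonal. In particular, if $\mathcal Y$ has finite inertia and coarse space $Y$, we show that $\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)$ is of finite type over $\underline{\mathrm{Hom}}(\mathcal X,Y)$, whether or not $\mathcal Y$ is tame. This answers a question of Abramovich, Olsson and Vistoli. We also obtain finiteness results for torsors. An appendix contains the base change statements for ultraproducts that the proofs use.

**Contents**

1. Introduction
2. A numerical criterion for boundedness
3. Corollaries, examples and applications
4. Appendix: Ultraproducts and base change for stacks

## 1 Introduction

Let $S$ be a noetherian scheme, $\mathcal X$ a proper and flat algebraic stack over $S$ with finite diagonal, and $\mathcal Y$ an algebraic stack of finite type over $S$ with affine stabilizers. The morphisms from $\mathcal X$ to $\mathcal Y$ form an algebraic stack $\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)$, locally of finite type over $S$. It is seldom quasi-compact, and before using it in a moduli problem one has to know which parts of it are. Two cases are classical. For projective schemes, it is enough to fix the Hilbert polynomial of the graph. For $\mathcal Y=B\mathbb G_m$, the answer is given by the finiteness theorems for line bundles of [1, exp. XII and XIII].

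When $\mathcal Y$ has finite inertia, it is natural to compare it with its coarse moduli space $Y$, by means of the morphism
$$\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)\longrightarrow \underline{\mathrm{Hom}}(\mathcal X,Y).\tag{1}$$
Olsson [24] proved that (1) is of finite type for Deligne–Mumford stacks, and this was extended to tame $\mathcal Y$ by Abramovich, Olsson and Vistoli [2, Theorem C.2]. These authors then asked under which conditions on a proper $\mathcal Y\to Y$ the morphism (1) is of finite type, and in particular whether a finite diagonal is sufficient [2, Question 1.5]. Their preceding question, on algebraicity, was settled by Hall and Rydh [15]. As far as we know, the question on boundedness has remained open (see also [13, Remark 2.7]). The missing case involves stabilizers that are neither étale nor linearly reductive.

We prove that a finite diagonal is sufficient (3.2.1) and also necessary (3.2.3). Sufficiency follows from a criterion that applies to every $\mathcal Y$ with quasi-affine diagonal, which is our main theorem (2.4.3). There is a single coherent sheaf $\mathcal G$ on $\mathcal Y$ such that a set of morphisms $f$ is bounded exactly when the sheaves $f^*\mathcal G$ become nef after a fixed twist. Boundedness can thus be tested on curves, whatever the dimension and the singularities of $\mathcal X$. No tameness, separation or global quotient assumption is made on $\mathcal Y$.

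Special cases were known. For $\mathcal Y=B\mathbb G_m$, Raynaud [1, XII] showed that boundedness descends along proper surjections, and Brochard [5] treated the case where the source is a stack. For $\mathcal Y=B\mathrm{GL}_n$, Langer [18] and Fulger and Langer [10] proved that numerically flat bundles on projective schemes are bounded. The techniques that we borrow are credited where they are used.

**Contents.** In section 2 we prove the main theorem. After some preliminary lemmas, we establish a descent statement (§2.2) and treat vector bundles (§2.3). The general case (§2.4) is an induction on the dimension of the source.

In section 3 we deduce a condition on the fibers of $\mathcal Y\to\mathcal Z$ under which $\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)\to\underline{\mathrm{Hom}}(\mathcal X,\mathcal Z)$ is of finite type (§3.1). We apply it to the question above (§3.2) and to torsors (§3.3). The appendix is independent of the rest of the text.

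**Notations and conventions.** A *stack* is an algebraic stack with quasi-compact and separated diagonal [19]. The base $S$ is noetherian unless stated otherwise. A *curve* is a smooth, projective, connected curve over an algebraically closed field. Derived functors on stacks are those of [14, §1]. We write $\mathbb V(M)=\operatorname{Spec}\operatorname{Sym}M$ and $\mathbb P(M)=\operatorname{Proj}\operatorname{Sym}M$.

We use two general results. A proper $S$-stack receives a surjective morphism from a projective $S$-scheme [22, 1.1]. If $\mathcal X$ is proper and flat, and $\mathcal Y$ is locally of finite type with affine stabilizers, then $\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)$ is algebraic, quasi-separated and locally of finite type, with affine stabilizers. The same holds for the stack of sections $\underline{\mathrm{Sec}}(\mathcal Y/\mathcal X)$ of a morphism $\mathcal Y\to\mathcal X$ [15, Theorems 1.2 and 1.3].

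## 2 A numerical criterion for boundedness

The aim of this section is Theorem 2.4.3. We first show that a morphism is controlled by the pullbacks of coherent sheaves. This lets us replace the source by any proper cover. On a suitable cover, the pullback of an arbitrary sheaf is built from vector bundles and from sheaves supported on a divisor, and we conclude by induction. To avoid repeated stratifications of parameter spaces we work over an ultraproduct of fields, in the manner of van den Dries and Schmidt [8].

### 2.1 Preliminary lemmas

**Definition 2.1.1.** Let $\mathcal X,\mathcal Y$ be stacks of finite type over $S$. Let $\Sigma$ be a set of $k$-morphisms $f:\mathcal X_k\to\mathcal Y_k$, where $\operatorname{Spec}k\to S$ is a geometric point that may depend on $f$. We say that $\Sigma$ is *bounded* if there are an $S$-scheme $T$ of finite type and a $T$-morphism $F:\mathcal X_T\to\mathcal Y_T$ such that each $f\in\Sigma$ is isomorphic to $F_t$ for some $t\in T(k)$. Bounded sets of coherent sheaves are defined in the same way.

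If $\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)$ is algebraic, this means that $\Sigma$ lies in a quasi-compact open substack.

**Definition 2.1.2.** Let $X$ be a projective scheme over an algebraically closed field, $H$ an ample invertible sheaf and $M$ a coherent sheaf on $X$. We denote by $\tau_H(M)$ the least real number $c\ge0$ such that
$$\deg L\ \ge\ -c\,\deg\gamma^*H$$
for every morphism $\gamma:C\to X$ from a curve and every nonzero map $\gamma^*M\to L$ to an invertible sheaf.

Thus $\tau_H(M)\le c$ means that $\mathcal O(1)+cH$ is nef on $\mathbb P(M)$. For an ideal, this is the $s$-invariant of Cutkosky, Ein and Lazarsfeld [6]. The following properties are immediate.

- If $M'$ is a quotient of $M$, then $\tau_H(M')\le\tau_H(M)$.
- If $M\otimes H^m$ is globally generated, with $m\ge 0$, then $\tau_H(M)\le m$.
- If $L$ is invertible, then $\tau_H(M\otimes L)\le\tau_H(M)+\tau_H(L)$.
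- If $\rho:X'\to X$ is a morphism, $H'$ is ample on $X'$ and $H'^a\otimes\rho^*H^{-1}$ is globally generated, then $\tau_{H'}(\rho^*M)\le a\,\tau_H(M)$.

Let $(k_i)_{i\in I}$ be algebraically closed fields, fix an ultrafilter on $I$, and let $K$ be the ultraproduct. Statements about $i$ are understood to hold for *almost all* $i$, that is, on a set of the ultrafilter. An object $\xi$ of finite type over $K$ has *specializations* $\xi_i$ over $k_i$ (§4.1). We use their elementary properties (4.1.1) freely.

Let $\mathcal X,\mathcal Y$ be stacks of finite type over $K$. An *internal morphism* $f:\mathcal X\to\mathcal Y$ is a family of $k_i$-morphisms $f_i:\mathcal X_i\to\mathcal Y_i$. An *internal sheaf* on $\mathcal X$ is a family of coherent sheaves on the $\mathcal X_i$. Families that agree for almost all $i$ are identified. Internal sheaves form an abelian category $\mathrm{Coh}^*(\mathcal X)$. An internal object is *standard* if it is isomorphic to the family of specializations of an object defined over $K$.

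If $\mathcal X$ is proper, then by 4.2.1:

- every map between standard sheaves is standard;
- standard sheaves are stable under kernels, cokernels and extensions.

In particular, the middle term of a five-term exact sequence is standard if the other four are.

**Lemma 2.1.3.** *Let $\Sigma$ be as in 2.1.1, with $S=\operatorname{Spec}\Lambda$. Take $I=\Sigma$. Assume that, for every ultrafilter on $I$, the internal morphism $\mathcal X_K\to\mathcal Y_K$ formed by the elements of $\Sigma$ is standard. Then $\Sigma$ is bounded.*

**Proof.** Suppose not. A finite union of bounded subsets is bounded, so there is an ultrafilter containing no bounded subset. The corresponding internal morphism comes from a $K$-morphism, which is defined over a finitely generated $\Lambda$-algebra $B\subset K$. Since $B$ is finitely presented, $B\to K$ is induced by $\Lambda$-homomorphisms $B\to k_i$. Hence almost all $f_i$ occur in one family over $\operatorname{Spec}B$, a contradiction. $\square$

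**Lemma 2.1.4.** *Let $\mathcal X$ be a proper $K$-stack, $\mathcal W$ a $K$-stack of finite type and $\mathcal U\subset\mathcal W$ an open substack. Let $(T_j)_{j\ge0}$ be a homological $\delta$-functor from $\mathrm{Coh}(\mathcal W)$ to $\mathrm{Coh}^*(\mathcal X)$. Call $M$ good if all the $T_j(M)$ are standard. Assume that:*

*a) every coherent sheaf vanishing on $\mathcal U$ is good;*

*b) every coherent sheaf on $\mathcal U$ is a quotient of the restriction of a good sheaf.*

*Then every coherent sheaf on $\mathcal W$ is good.*

**Proof.** If two terms of a short exact sequence are good, so is the third. By a), if a map is an isomorphism on $\mathcal U$, its source is good if and only if its target is.

Let $M$ be coherent. Choose a good $N_0$ and a surjection $N_0|_{\mathcal U}\to M|_{\mathcal U}$. Extend its graph to a coherent subsheaf $N\subset N_0\oplus M$. Then $N$ is good and $N\to M$ is surjective on $\mathcal U$. We get exact sequences
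$$0\to M_1\to N\to M'\to0,\qquad 0\to M'\to M\to Q\to0,$$
with $N$ and $Q$ good, and therefore exact sequences
$$T_j(M_1)\to T_j(N)\to T_j(M')\to T_{j-1}(M_1)\to T_{j-1}(N),\tag{2}$$
$$T_{j+1}(Q)\to T_j(M')\to T_j(M)\to T_j(Q)\to T_{j-1}(M').\tag{3}$$

Call an internal sheaf *small* if every map from it to a standard sheaf has a standard cokernel. Standard sheaves are small, and so are quotients and extensions of small sheaves.

Put $T_{-1}=0$, and assume by induction that all the values of $T_{j-1}$ are standard. By (2), $T_j(M')$ is an extension of a standard sheaf by a quotient of $T_j(N)$, so it is small. By (3), $T_j(M)$ is small. This holds for every $M$, in particular for $M_1$. So the first map of (2) has a standard cokernel, and $T_j(M')$ is standard. Now (3) shows that $T_j(M)$ is standard. $\square$

The next statement is a bounded form of Tannaka duality. As in Lurie's argument [20], we recover a morphism from the pullback of a presentation.

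**Proposition 2.1.5.** *Let $\mathcal X$ be a proper $K$-stack, $\mathcal Y$ a $K$-stack of finite type with quasi-affine diagonal, and $f:\mathcal X\to\mathcal Y$ an internal morphism. If $f^*\mathcal F=(f_i^*\mathcal F_i)$ is standard for every coherent sheaf $\mathcal F$ on $\mathcal Y$, then $f$ is standard.*

**Proof.** Let $Q$ be a quasi-affine $K$-scheme of finite type and $q:Q\to\mathcal Y$ a morphism, which is necessarily quasi-affine. Choose functions $t_1,\dots,t_m$ defining an immersion $Q\to\mathbb A^m$. The sheaf $q_*\mathcal O_Q$ is the union of its coherent subsheaves [19, 15.4]. Any large enough such subsheaf $\mathcal M$ contains the $t_l$ and defines an immersion $Q\to\mathbb V(\mathcal M)$. There are then coherent subsheaves $\mathcal N_1,\mathcal N_2\subset\operatorname{Sym}^{\le e}\mathcal M$, for some $e$, such that $Q$ is the zero locus of $\mathcal N_1$ minus the zero locus of $\mathcal N_2$.

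By hypothesis $f^*\mathcal M$, $f^*\mathcal N_1$ and $f^*\mathcal N_2$ are standard. Hence so are the maps $f^*\mathcal N_\epsilon\to\operatorname{Sym}^{\le e}f^*\mathcal M$ and the sections $f^*t_l$. These data define a $K$-stack $Q'$, quasi-affine over $\mathcal X$, and a morphism $Q'\to\mathbb A^m$. Their specializations are $\mathcal X_i\times_{\mathcal Y_i}Q_i$ and its projection to $Q_i\subset\mathbb A^m$. So $Q'\to\mathbb A^m$ factors through $Q$.

Now choose a smooth surjection $V\to\mathcal Y$ with $V$ affine, and put $R=V\times_{\mathcal Y}V$. Apply the construction to $V$ with a sheaf $\mathcal M_V$. Then apply it to $R$ with a sheaf $\mathcal M_R$ containing both pullbacks of $\mathcal M_V$. We obtain $V'\to V$ and $R'\to R$. The two maps $f^*\mathcal M_V\to f^*\mathcal M_R$ are standard, and give two $\mathcal X$-morphisms $R'\to V'$.

The following assertions hold after specialization, hence over $K$:

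- $V'\to\mathcal X$ is smooth and surjective;
- $R'\to V'\times_{\mathcal X}V'$ is an isomorphism;
- $V'\to V$ and $R'\to R$ form a morphism of groupoids.

By smooth descent we obtain a morphism $g:\mathcal X\to\mathcal Y$. The morphisms $g_i$ and $f_i$ are given by the same descent datum, so they are isomorphic. $\square$

### 2.2 Non-flat descent

The following proposition plays the role of Raynaud's theorem [1, XII]. Its proof is a dévissage by direct images from a proper cover, as in [11, III, §3]; compare [3, §11].

**Proposition 2.2.1.** *Let $\mathcal X$ be a proper $K$-stack with finite diagonal, and $\pi:P\to\mathcal X$ a surjective morphism from a projective $K$-scheme. Let $\mathcal Y$ be a $K$-stack of finite type with quasi-affine diagonal, and $f:\mathcal X\to\mathcal Y$ an internal morphism. If $f\pi$ is standard, then $f$ is standard.*

**Proof.** Fix a coherent sheaf $\mathcal F$ on $\mathcal Y$. For $M$ coherent on $\mathcal X$, put
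$$T_j(M)=\bigl(\mathcal H^{-j}(Lf_i^*\mathcal F_i\otimes^L M_i)\bigr)_i .$$
We have $T_0(\mathcal O)=f^*\mathcal F$. By 2.1.5 it is therefore enough to prove that every $M$ is good.

We argue by noetherian induction. Let $\mathcal Z\subset\mathcal X$ be a nonempty closed substack such that the coherent sheaves on all smaller closed substacks are good. If $\mathcal Z$ is not integral, every coherent sheaf on $\mathcal Z$ is an iterated extension of such sheaves. So suppose that $\mathcal Z$ is integral.

Let $\overline{\mathcal Z}$ be its coarse space [16]. Let $Z\subset P$ be the closure of a closed point of the generic fiber of $\pi^{-1}(\mathcal Z)\to\overline{\mathcal Z}$. The morphism $\rho:Z\to\mathcal Z$ is proper, representable, surjective and generically finite. It is thus finite locally free of positive rank over a dense open substack $\mathcal U\subset\mathcal Z$. We apply 2.1.4 to $\mathcal U\subset\mathcal Z$. Condition a) holds by induction.

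We claim that $\rho_*N$ is good for every coherent sheaf $N$ on $Z$. The projection formula gives
$$Lf_i^*\mathcal F_i\otimes^L R\rho_{i*}N_i\ \simeq\ R\rho_{i*}\bigl(L(f_i\rho_i)^*\mathcal F_i\otimes^LN_i\bigr).\tag{4}$$
Since $f\rho$ is standard, the cohomology sheaves of $L(f_i\rho_i)^*\mathcal F_i\otimes^LN_i$ are standard, and so are their higher direct images under $\rho$ (4.1.1). These direct images vanish in degrees greater than $\dim Z$. The hypercohomology spectral sequence then shows that each cohomology sheaf of (4) is standard.

For $q>0$ the sheaves $R^q\rho_*N$ vanish on $\mathcal U$, so they are good. Hence the cohomology sheaves of $Lf_i^*\mathcal F_i\otimes^L\tau_{\ge1}R\rho_{i*}N_i$ are standard too. The claim follows from the triangle $\rho_*N\to R\rho_*N\to\tau_{\ge1}R\rho_*N$.

Finally, let $M$ be coherent on $\mathcal U$. Evaluation at $1$ is a surjection $\mathcal{H}om(\rho_*\mathcal O_Z|_{\mathcal U},M)\to M$. Its source is the direct image of a coherent sheaf on $\rho^{-1}(\mathcal U)$, which extends to a coherent sheaf $N$ on $Z$. This proves b). $\square$

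### 2.3 The case of vector bundles

**Proposition 2.3.1.** *Let $X$ be a smooth projective $K$-scheme of pure dimension $d$, with a very ample sheaf $H=\mathcal O(1)$. Let $E$ be an internal vector bundle of rank $n$. If there is an integer $c$ such that $\tau_H(E_i)\le c$ and $\tau_H(E_i^\vee)\le c$, then $E$ is standard.*

**Proof.** We follow Mumford's regularity argument [21, Lecture 14], by induction on $d$. The case $d=0$ is clear. Let $d\ge1$ and let $D\in|H|$ be smooth. By induction $E|_D$ is standard. So there is an $m_0$, independent of $i$, such that $E_i|_{D_i}$ and $E_i^\vee|_{D_i}\otimes\omega_{D_i}$ are $m_0$-regular.

We drop the index $i$, and call a number *bounded* if it is bounded independently of $i$. We use the sequences
$$0\to E(m-1)\to E(m)\to E(m)|_D\to0 .$$
Together with Serre vanishing and duality, they show that for $m\ge m_0$
$$H^q(X,E(m))=0\quad(q\ge2),\qquad H^q(X,E(-m))=0\quad(q\le d-2).\tag{5}$$
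They also show that $h^q(E(m))-h^q(E(m-1))$ is bounded for each fixed $q$ and $m$.

• *Each number $h^q(E(m))$ is bounded.*

For each $q$ it is enough to check this for one value of $m$. If $d\ge3$, this follows from (5).

Let $d=1$. A nonzero section of $E(-m)$ gives a nonzero map $E^\vee\to\mathcal O(-m)$, so $m\le c$. A nonzero class in $H^1(E(m))$ gives a nonzero map $E\to\omega_X(-m)$, which also bounds $m$ from above.

Let $d=2$. By (5) only $h^1$ remains, and it is enough to bound $\chi(F)$ from below, where $F=E(c)$. The bundles $F$ and $E^\vee(c)$ are nef. Hence $L=c_1(F)$ and $2ncH-L$ are nef. It follows that $L^2$ is bounded. So is $L\cdot K_X$, since $K_X$ is a difference of two very ample divisors. By Kleiman's theorem [17], the top self-intersection of $\mathcal O(1)$ on $\mathbb P(F)$ is nonnegative, that is, $c_2(F)\le L^2$. Riemann–Roch gives
$$\chi(F)=n\chi(\mathcal O_X)-\tfrac12L\cdot K_X+\tfrac12L^2-c_2(F)\ \ge\ n\chi(\mathcal O_X)-\tfrac12L\cdot K_X-\tfrac12L^2 .$$

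• *The regularity of $E$ is bounded.*

For $m>m_0$ the map $H^1(E(m-1))\to H^1(E(m))$ is surjective. If it is bijective, then $H^0(E(m))\to H^0(E(m)|_D)$ is surjective. By regularity on $D$, this remains true in all higher degrees. Then $h^1$ is constant from $m-1$ on, hence zero. So $h^1(E(m))$ decreases strictly until it vanishes. With (5), this shows that $E$ is $m_1$-regular for some $m_1$ independent of $i$.

The Hilbert polynomial of $E$ is determined by the bounded numbers $h^0(E(m))$ for $m_1\le m\le m_1+d$. So it is the same for almost all $i$. The $E_i$ therefore define $k_i$-points of the specializations of one Quot scheme of $\mathcal O_X(-m_1)^N$, of finite type over $K$. We conclude by 4.1.1 c). $\square$

### 2.4 General case (induction on the dimension)

The degree estimate in the next lemma is that of Ein and Lazarsfeld [9]. We include the proof, which is valid in every characteristic.

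**Lemma 2.4.1.** *Let $X$ be an integral projective scheme of dimension $d$ over an algebraically closed field, and $H$ a very ample sheaf. Let $J$ be a nonzero ideal with $\tau_H(J)\le c$, where $c$ is an integer. Put $N=(c+1)^d\deg_HX$. Then there is a nonzero section $\sigma$ of $H^N$ such that $J'=J+\mathcal O(-\operatorname{div}\sigma)$ is integral over $J$. In particular, $J\mathcal O_{X'}=J'\mathcal O_{X'}$ for every $X'\to X$ such that $J'\mathcal O_{X'}$ is invertible.*

**Proof.** Let $\nu:B\to X$ be the normalized blow-up of $J$. Write $J\mathcal O_B=\mathcal O(-\Theta)$, with $\Theta=\sum r_\beta\Theta_\beta$. The class $c\nu^*H-\Theta$ is nef, and $m\nu^*H-\Theta$ is ample for large $m$. Put $M=(c+1)\nu^*H$. Then $L=M-\Theta$ is ample, and
$$N\ \ge\ M^d-L^d\ =\ \sum_\beta r_\beta\sum_{e=0}^{d-1}M^e\cdot L^{d-1-e}\cdot\Theta_\beta .$$
All the terms are nonnegative. Let $Z_\beta=\nu(\Theta_\beta)$. Since $L$ has positive degree on the generic fiber of $\Theta_\beta\to Z_\beta$, the term with $e=\dim Z_\beta$ is at least $\deg Z_\beta$. Hence $\sum r_\beta\deg Z_\beta\le N$.

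The variety $Z_\beta$ is cut out set-theoretically by forms of degree at most $\deg Z_\beta$, namely by cones over it. One of them, say $\sigma_\beta$, does not vanish on $X$. Let $\sigma$ be the product of $\prod\sigma_\beta^{r_\beta}$ and a power of a linear form that is nonzero on $X$, of total degree $N$. As $B$ is normal, $\operatorname{div}\nu^*\sigma\ge\Theta$. So $J'\mathcal O_B=J\mathcal O_B$, and $J'$ is integral over $J$. This means that $JJ'^{\,l}=J'^{\,l+1}$ for some $l$, which gives the last assertion. $\square$

**Lemma 2.4.2.** *Let $\mathcal Y$ be a noetherian stack with affine stabilizers. There are closed substacks $\mathcal Y_0\supset\dots\supset\mathcal Y_r=\emptyset$ with $|\mathcal Y_0|=|\mathcal Y|$, and for each $\alpha<r$:*

*a) a coherent ideal $\mathcal I_\alpha\subset\mathcal O_{\mathcal Y_\alpha}$ whose zero locus is $|\mathcal Y_{\alpha+1}|$;*

*b) a vector bundle $\mathcal E_\alpha$ on the blow-up $b_\alpha:\mathcal B_\alpha\to\mathcal Y_\alpha$ of $\mathcal I_\alpha$, whose restriction to $\mathcal U_\alpha=\mathcal Y_\alpha\setminus\mathcal Y_{\alpha+1}$ defines a quasi-affine morphism $\mathcal U_\alpha\to B\mathrm{GL}_{n_\alpha,\mathbb Z}$.*

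**Proof.** By [12, Proposition 2.6 (i)] there is such a filtration with quasi-affine morphisms $\mathcal U_\alpha\to B\mathrm{GL}_{n_\alpha,\mathbb Z}$. Drop the index $\alpha$. Extend the tautological bundle on $\mathcal U$ to a coherent sheaf $\mathcal M$ on the closed substack. Let $\mathcal I$ be the product of $\mathrm{Fitt}_n(\mathcal M)$ and the ideal of the complement of $\mathcal U$. Let $\mathcal E$ be the quotient of $b^*\mathcal M$ by the sections that vanish on $\mathcal U$.

We check that $\mathcal E$ is locally free, as in [25, I, 5.4]. The ideal $\mathrm{Fitt}_n(b^*\mathcal M)$ is invertible. Locally it is therefore generated by one minor of a presentation, and this minor is a unit on $\mathcal U$. By Cramer's rule, $\mathcal E$ is locally generated by $n$ elements. These form a basis on $\mathcal U$, which is schematically dense in $\mathcal B$. So they form a basis. $\square$

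Let $\mathcal D_\alpha\subset\mathcal B_\alpha$ be the exceptional divisor. Since $\mathcal O(-\mathcal D_\alpha)$ is relatively ample, we can fix $m\ge0$ and coherent sheaves $\mathcal N_\alpha$ on $\mathcal Y_\alpha$ with surjections
$$b_\alpha^*\mathcal N_\alpha\longrightarrow(\mathcal E_\alpha\oplus\mathcal E_\alpha^\vee)(-m\mathcal D_\alpha).\tag{6}$$
We call $\mathcal G=\bigoplus_\alpha(\mathcal I_\alpha\oplus\mathcal N_\alpha)$, viewed as a coherent sheaf on $\mathcal Y$, a *test sheaf*.

**Theorem 2.4.3.** *Let $\mathcal Y$ be a stack of finite type over $S$ with quasi-affine diagonal, and $\mathcal G$ a test sheaf on $\mathcal Y$. Let $\mathcal X$ be a proper $S$-stack with finite diagonal. Let $\pi:P\to\mathcal X$ be a surjective morphism from a projective $S$-scheme with a relatively ample sheaf $H$. For a set $\Sigma$ of morphisms as in 2.1.1, the following are equivalent:*

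*(i) $\Sigma$ is bounded;*

*(ii) for every coherent sheaf $\mathcal F$ on $\mathcal Y$, the sheaves $f^*\mathcal F$, $f\in\Sigma$, form a bounded set;*

*(iii) the numbers $\tau_H(\pi^*f^*\mathcal G)$, $f\in\Sigma$, are bounded above.*

**Remark 2.4.4.** The sheaf $\mathcal G$ does not depend on $\mathcal X$, and $\mathcal X$ need not be flat over $S$. For $\mathcal Y=B\mathrm{GL}_n$ one can take $\mathcal G=\mathcal O\oplus\mathcal E\oplus\mathcal E^\vee$, with $\mathcal E$ the universal bundle. Some assumption on the stabilizers is needed, see 3.2.4.

**Proof.** We may suppose that $S$ is affine. Clearly (i) implies (ii). If (ii) holds, the sheaves $\pi^*f^*\mathcal G$ become globally generated after a common twist, and (iii) follows.

Assume (iii). By 2.1.3 and 2.2.1, it is enough to prove the following claim, for an ultraproduct $K$ of algebraically closed fields over $S$.

*Claim. Let $X$ be a projective $K$-scheme with an ample sheaf $H$, and $f:X\to\mathcal Y_K$ an internal morphism. If $\tau_H(f_i^*\mathcal G)\le c$ for some integer $c$, then $f$ is standard.*

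We argue by induction on $d=\dim X$, starting from the empty scheme. The hypothesis is preserved, with another $c$, when we change $H$ or compose $f$ with a morphism $X'\to X$ of projective $K$-schemes. So the restriction of $f$ to any closed subscheme of dimension less than $d$ is standard. By 2.2.1 we may also replace $X$ by any projective scheme of the same dimension that surjects onto it.

• *We may suppose that $X$ is integral and that $H$ is very ample.*

Replace $X$ by the disjoint union of its reduced irreducible components, and treat them one at a time. The $X_i$ are then integral. There is an index $\alpha$ such that almost all $f_i$ send the generic point into $\mathcal U_\alpha$. These $f_i$ factor through $\mathcal Y_\alpha$. From now on we omit $\alpha$ from $\mathcal I,\mathcal U,\mathcal B,\mathcal D,\mathcal E,\mathcal N$. The ideal $J_i=f_i^{-1}\mathcal I\cdot\mathcal O_{X_i}$ is nonzero. It is a quotient of $f_i^*\mathcal G$, so $\tau_H(J_i)\le c$.

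• *We may suppose that $X$ is smooth and that $J_i=\mathcal O(-D_i)$ for an effective Cartier divisor $D$ on $X$.*

Lemma 2.4.1 gives nonzero sections $\sigma_i$ of $H^N$, with $N$ independent of $i$. They are the specializations of a section $\sigma$ over $K$. Let $D^0=\operatorname{div}\sigma$. By induction $f|_{D^0}$ is standard. The ideal $J_i'=J_i+\mathcal O(-D^0_i)$ depends only on $f_i|_{D_i^0}$, so the $J'_i$ are the specializations of a nonzero ideal $J'$ on $X$.

By de Jong's theorem [7, 4.1], the blow-up of $J'$ has an alteration $X'$ that is smooth, integral and projective. Write $J'\mathcal O_{X'}=\mathcal O(-D)$. By 2.4.1 we have $J_i\mathcal O_{X'_i}=\mathcal O(-D_i)$. We replace $X$ by $X'$.

By the universal property of the blow-up, $f_i$ now lifts to a morphism $g_i:X_i\to\mathcal B_{k_i}$ with $g_i^{-1}(\mathcal D)=D_i$. It suffices to prove that $g$ is standard.

• *The restriction $g|_D$ is standard.*

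By induction $f|_D$ is standard, hence so is $(f|_D)^*\mathcal I$. The lift $g|_D$ of $f|_D$ to $\mathcal B\subset\mathbb P(\mathcal I)$ is given by the surjection $(f|_D)^*\mathcal I\to\mathcal O(-D)|_D$. This is a map between standard sheaves, so it is standard.

• *The bundle $E=g^*\mathcal E$ is standard.*

By (6), the sheaf $(E_i\oplus E_i^\vee)(-mD_i)$ is a quotient of $f_i^*\mathcal G$. Since $D$ is defined over $K$, the numbers $\tau_H(\mathcal O(mD_i))$ are bounded. So $\tau_H(E_i)$ and $\tau_H(E_i^\vee)$ are bounded, and 2.3.1 applies.

• *End of the proof.*

Let $\mathcal W$ be the schematic closure of $\mathcal U_K$ in $\mathcal B_K$. It has quasi-affine diagonal, and $\mathcal D$ induces an effective Cartier divisor $\iota:\mathcal D_{\mathcal W}\to\mathcal W$. Since $X_i$ is integral and its generic point maps to $\mathcal U$, the morphism $g_i$ factors through $\mathcal W_i$. We apply 2.1.4 to $\mathcal U_K\subset\mathcal W$ and to
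$$T_j(M)=(\mathcal H^{-j}Lg_i^*M_i)_i .$$

A coherent sheaf vanishing on $\mathcal U_K$ is an iterated extension of sheaves $\iota_*M_0$. The Cartier divisor $\mathcal D_{\mathcal W,i}$ pulls back to the Cartier divisor $D_i$, so $g_i$ and $\iota_i$ are Tor-independent. Hence $Lg_i^*\iota_{i*}M_{0,i}$ is the direct image in $X_i$ of $L(g_i|_{D_i})^*M_{0,i}$. Its cohomology sheaves are standard because $g|_D$ is. This gives a).

The morphism $\mathcal U_K\to B\mathrm{GL}_{n,K}$ is quasi-affine. So every coherent sheaf on $\mathcal U_K$ is a quotient of the bundle $V(\mathcal E)$ associated with some finite-dimensional representation $V$ of $\mathrm{GL}_{n,K}$. This bundle is defined on all of $\mathcal W$. It is good, because $T_0(V(\mathcal E))=V(E)$ is standard and the higher $T_j$ vanish. This gives b).

Therefore $g^*M$ is standard for every coherent sheaf $M$ on $\mathcal W$, and $g$ is standard by 2.1.5. $\square$

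**Corollary 2.4.5.** *Let $\pi:\mathcal X'\to\mathcal X$ be a surjective morphism of proper $S$-stacks with finite diagonal, and let $\mathcal Y$ be as in 2.4.3. A set of morphisms $f$ is bounded if and only if the set of the $f\pi$ is bounded. If $\mathcal X$ and $\mathcal X'$ are flat over $S$, then $\pi^*:\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)\to\underline{\mathrm{Hom}}(\mathcal X',\mathcal Y)$ is of finite type.*

**Proof.** Take a projective cover of $\mathcal X'$. It is also a cover of $\mathcal X$, and condition (iii) is the same for both sets. In the flat case, the preimage under $\pi^*$ of a quasi-compact open substack is therefore quasi-compact. This suffices, as both stacks are quasi-separated and locally of finite type. $\square$

## 3 Corollaries, examples and applications

Throughout this section, $\mathcal X$ is a proper and flat $S$-stack with finite diagonal.

### 3.1 Finiteness results for Hom-stacks

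**Definition 3.1.1.** A stack $\mathcal V$ of finite type over an algebraically closed field is *virtually unipotent* if there is a finite surjective morphism $\mathcal V'\to\mathcal V$ such that every nonzero coherent sheaf on $\mathcal V'$ has a nonzero global section.

**Example 3.1.2.** a) A stack with finitely many points, all closed and with finite stabilizers, is virtually unipotent. Take for $\mathcal V'$ a finite disjoint union of points.

b) Let $V$ be quasi-affine, and let $G$ be an affine algebraic group scheme acting on $V$ and containing no $\mathbb G_m$. Then $[V/G]$ is virtually unipotent. Indeed, $U=G^0_{\mathrm{red}}$ is unipotent and $[V/U]\to[V/G]$ is finite and surjective. The sections over $V$ of a nonzero $U$-equivariant coherent sheaf form a nonzero representation of $U$, which has a nonzero invariant vector.

**Lemma 3.1.3.** *Assume that $S$ is affine, and let $P$ be a projective $S$-scheme with an ample sheaf $H$. Let $q:\mathcal W\to P$ be a morphism of finite type whose geometric fibers are virtually unipotent, and let $\mathcal F$ be coherent on $\mathcal W$. There is a constant $c$ such that*
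$$\deg L\ge-c\deg(q\delta)^*H$$
*for every curve $C$ over a geometric point of $S$, every $S$-morphism $\delta:C\to\mathcal W$, and every nonzero map $\delta^*\mathcal F\to L$ to an invertible sheaf.*

**Proof.** By noetherian induction we may suppose that $P$ is integral, with generic point $\eta$. It is then enough to find a dense open $P^\circ\subset P$ and a constant that works for the curves whose image meets $P^\circ$.

The cover of $\mathcal W_{\bar\eta}$ given by 3.1.1 is defined over a finite extension of $\kappa(\eta)$. So there is a finite surjective morphism $\mathcal V\to\mathcal W_\eta$ such that every nonzero coherent sheaf on $\mathcal V$ has a nonzero section. It extends to a finite morphism $\widetilde{\mathcal W}\to\mathcal W$: take a large enough finite subalgebra of the integral closure of $\mathcal O_{\mathcal W}$ in the direct image of $\mathcal O_{\mathcal V}$. This extension is surjective over a dense open $P^\circ$.

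Let $\widetilde{\mathcal F}$ be the pullback of $\mathcal F$ to $\widetilde{\mathcal W}$. By noetherianity, its restriction to $\mathcal V$ has a finite filtration whose graded pieces are each generated by one global section. Extend this to a filtration $0=\mathcal F_0\subset\dots\subset\mathcal F_r=\widetilde{\mathcal F}$. Clearing denominators, we find $c\ge0$ and maps
$$H^{-c}|_{\widetilde{\mathcal W}}\longrightarrow\mathcal F_a/\mathcal F_{a-1}$$
that are surjective over $\eta$. After shrinking $P^\circ$, they are surjective over $P^\circ$.

Let $\delta$ be a curve whose image meets $P^\circ$. Replacing $C$ by a finite cover multiplies both sides of the inequality by the same number. So we may suppose that $\delta$ lifts to $\tilde\delta:C\to\widetilde{\mathcal W}$. Let $a$ be the least index for which $\tilde\delta^*\mathcal F_a\to L$ is nonzero. This map factors through $\tilde\delta^*(\mathcal F_a/\mathcal F_{a-1})$. The composite $(q\delta)^*H^{-c}\to L$ is nonzero at the generic point of $C$, which gives the inequality. $\square$

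**Theorem 3.1.4.** *(i) Let $\mathcal W\to\mathcal X$ be a morphism of finite type, with quasi-affine diagonal and virtually unipotent geometric fibers. Then $\underline{\mathrm{Sec}}(\mathcal W/\mathcal X)$ is of finite type over $S$.*

*(ii) Let $\mathcal Y$ and $\mathcal Z$ be locally of finite type over $S$, with affine stabilizers. Let $\mathcal Y\to\mathcal Z$ be a morphism of finite type, with quasi-affine diagonal and virtually unipotent geometric fibers. Then $\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)\to\underline{\mathrm{Hom}}(\mathcal X,\mathcal Z)$ is of finite type.*

**Proof.** Only quasi-compactness has to be proved.

(i) We may suppose that $S$ is affine. The diagonal of $\mathcal W$ over $S$ is quasi-affine. Let $\mathcal G$ be a test sheaf on $\mathcal W$, and let $\pi:P\to\mathcal X$ and $H$ be as in 2.4.3. Apply 3.1.3 to $\mathcal W\times_{\mathcal X}P\to P$ and to the pullback of $\mathcal G$.

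A section $f$ over a geometric point and a curve $\gamma:C\to P_k$ define a morphism $\delta=(f\pi\gamma,\gamma)$ to $\mathcal W\times_{\mathcal X}P$. Hence $\tau_H(\pi^*f^*\mathcal G)\le c$ for all $f$. By 2.4.3, the morphism
$$\underline{\mathrm{Sec}}(\mathcal W/\mathcal X)\to\underline{\mathrm{Hom}}(\mathcal X,\mathcal W)$$
lands in a quasi-compact open substack. This morphism is quasi-compact, because it is a base change of the identity section $S\to\underline{\mathrm{Hom}}(\mathcal X,\mathcal X)$ of a quasi-separated stack. The assertion follows.

(ii) Let $T$ be an affine scheme of finite type over $S$, with a morphism $\mathcal X_T\to\mathcal Z$. The fiber product over $T$ is $\underline{\mathrm{Sec}}(\mathcal Y\times_{\mathcal Z}\mathcal X_T/\mathcal X_T)$, to which (i) applies. $\square$

### 3.2 The question of Abramovich, Olsson and Vistoli

**Theorem 3.2.1.** *Let $\mathcal Y$ be a stack of finite type over $S$ with finite inertia, and $Y$ its coarse moduli space. Then $\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)\to\underline{\mathrm{Hom}}(\mathcal X,Y)$ is of finite type.*

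**Proof.** By the Keel–Mori theorem [16], $Y$ is of finite type over $S$, and $\mathcal Y\to Y$ is proper with finite diagonal. Each geometric fiber has a single point, with finite stabilizer. Apply 3.1.2 a) and 3.1.4 (ii). $\square$

**Remark 3.2.2.** In [2] the base is arbitrary, and $\mathcal X,\mathcal Y$ are finitely presented with finite diagonals. The theorem holds in that setting too. Locally on $S$, both stacks come from stacks $\mathcal X_0,\mathcal Y_0$ of the same kind over a noetherian scheme $S_0$ [23, 2.2]. Let $Y'$ be the base change to $S$ of the coarse space of $\mathcal Y_0$. Then $\underline{\mathrm{Hom}}(\mathcal X,\mathcal Y)$ is of finite type over $\underline{\mathrm{Hom}}(\mathcal X,Y')$. The morphism $Y\to Y'$ is separated, so the diagonal of $\underline{\mathrm{Hom}}(\mathcal X,Y)\to\underline{\mathrm{Hom}}(\mathcal X,Y')$ is a closed immersion [13, Theorem 2.3 (iv)]. It follows that (1) is of finite type.

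The next statement shows that a finite diagonal is exactly the condition sought in [2, Question 1.5].

**Proposition 3.2.3.** *Let $\mathcal Y\to Y$ be a proper morphism from a stack to an algebraic space, both of finite type over $S$. Assume that its diagonal is not finite. Then there are a geometric point $\operatorname{Spec}k\to S$, an elliptic curve $C$ over $k$, and an unbounded set of morphisms $C\to\mathcal Y_k$ that all induce the same morphism $C\to Y_k$.*

**Proof.** Some geometric point $y\in\mathcal Y(k)$ has a proper stabilizer $G$ of positive dimension. Then $A=G^0_{\mathrm{red}}$ is a nonzero abelian variety. Choose an elliptic curve $C$ that is not an isogeny factor of $A$, and a prime $\ell$ invertible in $k$.

The group $A(C)=A(k)$ is divisible, and $A$-torsors are proper over $C$. We therefore have injections
$$H^1(C,A[\ell^n])\hookrightarrow H^1(C,A)\hookrightarrow H^1(k(C),A).$$
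The first group is $(\mathbb Z/\ell^n)^{4\dim A}$. So there is an $A$-torsor $Q_n$ on $C$ whose generic fiber has order $\ell^n$. Every closed point of that fiber has degree divisible by $\ell^n$.

Let $f_n:C\to BA\to BG\to\mathcal Y_k$ be the corresponding morphism. Its composite to $Y_k$ is constant, equal to the image of $y$. The space $\underline{\mathrm{Isom}}(y,f_n)$ is the $G$-torsor induced by $Q_n$. Its reduction is a disjoint union of copies of $Q_n$.

Suppose that all the $f_n$ occur in a family $F$ over a $k$-scheme $T$ of finite type. The space $\underline{\mathrm{Isom}}(y,F)$ is of finite type over $C\times T$. By noetherian induction there is an integer $e$ such that each of its nonempty fibers has a point over an extension of degree at most $e$ of the residue field. This gives $\ell^n\le e$ for all $n$, which is absurd. $\square$

**Remark 3.2.4.** Every coherent sheaf on $BA$ is trivial. So the morphisms $C\to BA$ above satisfy condition (ii) of 2.4.3 without being bounded.

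Note also that "of finite type" cannot be replaced by "quasi-finite" in 3.2.1. The $\alpha_p$-torsors on a supersingular elliptic curve vary in a family of dimension one.

### 3.3 Torsors and arithmetic results

**Corollary 3.3.1.** *Let $G\to\mathcal X$ be a flat, quasi-affine group scheme of finite type. Assume that no geometric fiber of $G$ contains $\mathbb G_m$; for instance, $G$ may be any finite flat group scheme. Then the stack of $G$-torsors on the fibers of $\mathcal X\to S$ is of finite type over $S$.*

**Proof.** This stack is $\underline{\mathrm{Sec}}(B_{\mathcal X}G/\mathcal X)$. Apply 3.1.2 b) and 3.1.4 (i). $\square$

**Example 3.3.2.** Let $X$ be a projective scheme of positive dimension over an algebraically closed field $k$, with an ample sheaf $H$. Let $G$ be an affine algebraic group scheme over $k$. Then the stack of $G$-torsors on $X$ is of finite type if and only if $G$ contains no $\mathbb G_m$.

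Indeed, suppose that $\mathbb G_m\subset G$, and consider the $G$-torsors induced by the $H^n$, $n\in\mathbb Z$. Their associated bundles for a faithful representation have summands $H^{an}$, with a fixed $a\neq0$. So $\tau_H$ is unbounded on these bundles.

**Corollary 3.3.3.** *Let $S=\operatorname{Spec}\mathbb F_q$.*

*a) For $G$ as in 3.3.1, the set $H^1_{\mathrm{fppf}}(\mathcal X,G)$ is finite.*

*b) For $\mathcal Y$ as in 3.2.1, a morphism $\mathcal X\to Y$ has only finitely many lifts to $\mathcal Y$, up to isomorphism.*

**Proof.** In both cases we are counting isomorphism classes of $\mathbb F_q$-points of a stack of finite type with affine stabilizers. By 2.4.2, such a stack has a finite stratification by quotients $[V/\mathrm{GL}_n]$, with $V$ a scheme of finite type. By Hilbert's Theorem 90, every $\mathbb F_q$-point of $[V/\mathrm{GL}_n]$ lifts to the finite set $V(\mathbb F_q)$. $\square$

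For a commutative finite flat group scheme on a projective scheme, a) is due to Bragg and Olsson [4, §1], who treat all cohomological degrees.

## 4 Appendix: Ultraproducts and base change for stacks

We keep the fields $k_i$ and their ultraproduct $K$, which is algebraically closed. The statements below are forms of generic flatness and generic base change. The one delicate point is that a proper stack that is not tame may have infinite cohomological dimension.

### 4.1 Specialization

Let $\xi$ be a finite collection of stacks of finite type over $K$, morphisms, 2-morphisms, coherent sheaves and maps of sheaves. It has a model $\xi_A$ over a finitely generated subring $A\subset K$ ([19, 4.18], [23, 2.2]). Two models become isomorphic after enlarging $A$.

Choose representatives in $\prod k_i$ of a finite set of generators of $A$. The finitely many relations between them hold for almost all $i$, so we get homomorphisms $\varphi_i:A\to k_i$. The *specialization* $\xi_i$ is the pullback of $\xi_A$ along $\varphi_i$. It is independent of the choices for almost all $i$. If $\xi$ is the base change of an object of finite type over a noetherian ring that maps compatibly to $K$ and to the $k_i$, then $\xi_i$ is its base change to $k_i$.

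A nonzero element of $A$ has nonzero image under almost all $\varphi_i$. So $\operatorname{Spec}k_i$ maps into any given dense open subset of $\operatorname{Spec}A$ for almost all $i$, and we may localize $A$ at will.

**Lemma 4.1.1.** *a) A property that is constructible in families holds for $\xi$ if and only if it holds for almost all $\xi_i$. This applies to the following properties:*

- *a representable morphism is smooth, surjective, or an isomorphism;*
- *a morphism factors through a given locally closed substack;*
- *two morphisms to a separated scheme are equal;*
- *a scheme is integral, or has a given dimension;*
- *a sheaf is locally free, or a closed substack is a Cartier divisor.*

*b) Specialization of coherent sheaves is exact. For fixed $q$ and $j$, it commutes with $\mathcal{E}xt^q(M,N)$, with $\mathcal H^{-j}(Lg^*\mathcal F\otimes^LM)$, and with $R^q\rho_*$ for $\rho$ proper and representable.*

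*c) If $T$ is a $K$-scheme of finite type, then $T(K)$ is the ultraproduct of the sets $T_i(k_i)$.*

**Proof.** a) A constructible subset of $\operatorname{Spec}A$ contains a dense open subset if it contains the generic point, and is disjoint from one otherwise. The listed properties can be checked on smooth charts, where they are constructible by [11, IV, §9 and §17.7].

b) The base change maps are globally defined, so we can check on affine charts that they are isomorphisms. By generic flatness we may suppose that the charts and the given sheaves are flat over $A$. The Ext and Tor sheaves of a given degree are then computed by a finite part of a free resolution, which remains a resolution after any base change from $A$. Localize $A$ so that the cohomology modules and the cokernels of the resulting complex are flat in the relevant degrees. Cohomology in these degrees then commutes with base change.

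For $R^q\rho_*$, use the Čech complex of an affine étale cover over a chart. Only finitely many of the $R^q\rho_*$ are nonzero. After localizing $A$ they are all flat, and the Künneth spectral sequence shows that they commute with base change.

c) This is clear when $T$ is affine. The general case follows by taking a finite affine cover. $\square$

### 4.2 The case of a proper stack

**Proposition 4.2.1.** *Let $\mathcal X$ be a proper $K$-stack. The specialization functor $\mathrm{Coh}(\mathcal X)\to\mathrm{Coh}^*(\mathcal X)$ is exact and fully faithful. Its essential image is stable under kernels, cokernels and extensions.*

**Proof.** We first show that $H^p(\mathcal X,M)$ is the ultraproduct of the $H^p(\mathcal X_i,M_i)$, for $M$ coherent and $p$ fixed. We use a base change theorem of Brochard [5, Proposition 4.4.1]. Let $A$ have finite global dimension $e$, and let $M_A$ be an $A$-flat quasi-coherent sheaf on a quasi-compact $A$-stack. If $H^{p+1}(M_A),\dots,H^{p+e}(M_A)$ are flat over $A$, then $H^p(M_A)$ commutes with every base change.

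After localizing, we may suppose that $A$ is regular, that $\mathcal X_A$ is proper and that $M_A$ is flat. The cohomology modules of $M_A$ are finitely generated [22, 1.2]. Localizing again, we may suppose that those of degrees $p,\dots,p+e$ are free. The assertion follows, since $K^r$ is the ultraproduct of the $k_i^r$.

Now let $M,N$ be coherent. By 4.1.1 b) and the above, $\operatorname{Hom}(M,N)$ is the ultraproduct of the $\operatorname{Hom}(M_i,N_i)$. So the functor is fully faithful. Since it is exact, its essential image is stable under kernels and cokernels.

Finally, consider the exact sequence
$$0\to H^1(\mathcal{H}om(M,N))\to\operatorname{Ext}^1(M,N)\to H^0(\mathcal{E}xt^1(M,N))\to H^2(\mathcal{H}om(M,N)).$$
Specialization maps it to the ultraproduct of the corresponding sequences over the $k_i$. By the five lemma, this map is bijective on $\operatorname{Ext}^1$. Hence every extension of two standard sheaves is standard. $\square$
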